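\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}
\title{Partial Rigidity of CR Embeddings of Real Hypersurfaces into Hyperquadrics with Arbitrary Signature Difference}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M\subseteq\C^{n+1}$ be a Levi-nondegenerate hypersurface that embeds transversally, with codimension $k$, into a hyperquadric of signature $l>k$. We show that the image of $M$ under any holomorphic mapping into any hyperquadric $Q^N_{l'}$ lies in a plane whose dimension is bounded independently of $N$, and we find the best possible bound. This removes the restriction on the signature difference from a theorem of Ebenfelt and Shroff. In their setting, where $M$ itself has signature $l$, we show that the condition $k<l$ cannot be weakened, and we determine the best bound asymptotically, including its leading constant.
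\end{abstract}

\section{Introduction}

A holomorphic mapping from a Levi-indefinite hypersurface into a hyperquadric is often constrained by the signature of the target, however large its dimension may be. When the source is a hyperquadric, Baouendi and Huang \cite{BH} discovered this for equal signatures, and small signature differences were treated in \cite{BEH2}, \cite{HLTX} and \cite{GN1}. For the same sources, Grundmeier, Lebl and Vivas \cite{GLV} allowed any signature difference and bounded the dimension of the plane spanned by the image. They also found a Levi-indefinite hypersurface that maps into an infinite dimensional hyperquadric of finite signature with image in no hyperplane. Thus some hypothesis is needed for curved sources.

Suppose that $M\subseteq\C^{n+1}$ has signature $l$ and embeds with codimension $k$ into a hyperquadric of signature $l$. Baouendi, Ebenfelt and Huang \cite{BEH1} proved that the embedding is essentially unique if $k<l$. Ebenfelt and Shroff \cite{ES} proved that a transversal side preserving mapping into a hyperquadric of signature $l'$ has image in a plane of dimension $n+k+1+(l'-l)$, provided that $k+(l'-l)<l$. They also gave variants, including one for side reversing mappings. Here we assume only that $k<l$, and we let $l'$ be arbitrary.

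For $l\le N/2$, the hyperquadric $Q_l^N\subseteq\CP^{N+1}$ is the zero set of the Hermitian form
\[
\langle Z,Z\rangle=-\sum_{j=0}^{l}|Z_j|^2+\sum_{j=l+1}^{N+1}|Z_j|^2 .
\]
Throughout, $M\subseteq \C^{n+1}$ is a smooth connected Levi-nondegenerate hypersurface, $U$ is a connected neighborhood of $M$, and
\[
f_0:U\to\CP^{N_0+1},\quad f_0(M)\subseteq Q_l^{N_0},\qquad
f:U\to\CP^{N+1},\quad f(M)\subseteq Q_{l'}^{N}
\]
are holomorphic mappings. We assume that $f_0$ is CR transversal along $M$ and \emph{full}, meaning that its image lies in no hyperplane. The signature of $M$ is then at most $l$. We do not assume that it equals $l$ unless we say so. We write $d(f)$ for the dimension of the smallest projective plane containing $f(M)$, and put
\[
k=N_0-n,\qquad m=l-k,\qquad a=l+1,\qquad b=N_0+1-l .
\]
Note that $a\le b$ and $m+b=n+1$.

Local lifts $F_0,F$ of $f_0,f$ satisfy $\langle F,F\rangle=A\langle F_0,F_0\rangle$ with $A$ real-analytic, and $f$ is CR transversal when $A\ne0$ on $M$. In that case we call $f$ \emph{side preserving} if $A>0$ on $M$ and \emph{side reversing} if $A<0$ on $M$. This agrees with \cite{ES} when $M$ has signature $l<n/2$ and $l'<N/2$. We measure the signature difference by
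\[
\sigma(f)=\begin{cases}
\min\big(l'-l,\ (N-l')-(N_0-l)\big)&\text{if $f$ is side preserving},\\
l'+l-N_0&\text{if $f$ is side reversing}.
\end{cases}
\]

Suppose that $m\ge1$. Order $\N^m$ by increasing weight $\gamma_1+(k+1)(\gamma_2+\dots+\gamma_m)$, and among vectors of equal weight put the lexicographically larger one first. Let $I_r$ consist of the first $r$ vectors. Set $h(\gamma)=\gamma_m$ if $m\ge2$ and $h(\gamma)=\lfloor\gamma_1/(k+1)\rfloor$ if $m=1$, and define
\[
\Phi(r)=\sum_{\gamma\in I_r}\binom{b+h(\gamma)}{b}.
\]
This function depends only on $n$, $N_0$ and $l$. Our first result is the following.

\begin{theorem}\label{main}
Suppose that $N_0-n<l$.
\begin{description}
\item[(a)] Every $f$, transversal or not, satisfies $d(f)\le\Phi(l'+1)-1$.
\item[(b)] If $f$ is CR transversal, then $\sigma=\sigma(f)\ge0$ and
\begin{equation}\label{bound}
d(f)\le\Phi(l+1+\sigma)-1 .
\end{equation}
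For $\sigma<(k+1)m$ this reads
\begin{equation}\label{small}
d(f)\le N_0+1+\sigma+b\lfloor\sigma/m\rfloor .
\end{equation}
\item[(c)] For all $n,N_0,l$ with $0\le N_0-n<l\le N_0/2$ and all $\sigma\ge0$, there are $M,f_0,f$ for which \eqref{bound} is an equality. We may take $f$ side preserving or side reversing.
\end{description}
\end{theorem}

The hypersurfaces used for part (c) have signature $l-k$. It is therefore natural to ask for the best bound in the narrower setting of \cite{ES}. Fix $n$, $k\ge0$ and $1\le l\le n/2$. For $\sigma\ge 0$, let $D^+(\sigma)$ be the supremum of $d(f)$ over all $M,f_0,f$ such that $M$ has signature $l$ and $f$ is side preserving with $\sigma(f)=\sigma$. Define $D^-(\sigma)$ in the same way with side reversing mappings.

\begin{theorem}\label{equal}
\begin{description}
\item[(a)] If $k\ge l$, then $D^\pm(\sigma)=\infty$ for every $\sigma\ge0$.
\item[(b)] If $k<l$, and either $k\le1$ or $\sigma<(k+1)m$, then $D^\pm(\sigma)=\Phi(l+1+\sigma)-1$.
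\item[(c)] For every $k<l$ we have, as $\sigma\to\infty$,
\[
D^\pm(\sigma)=\frac{2^k}{(n+1)!}\Big(\frac{m!\,\sigma}{2^k}\Big)^{(n+1)/m}+O(\sigma^{n/m}).
\]
\end{description}
\end{theorem}

For the smallest signature differences, Theorem \ref{main} combines with \cite{BEH1} to determine the mapping.

\begin{corollary}\label{normal}
Suppose that $M$ has signature $l>k$ and that $f$ is CR transversal with $\sigma(f)<m$. Then locally $f=[TF_0+\psi]$, where $T$ is linear and preserves the Hermitian forms up to sign, and $\psi$ is holomorphic with values in a null subspace orthogonal to the range of $T$.
\end{corollary}

\begin{remark}
If $M$ has signature $l$, then fullness of $f_0$ is no restriction: passing to the span of $F_0$ modulo its radical keeps $l$ and can only lower $N_0$. Each of the hypotheses in Theorem 1.2 of \cite{ES} implies $\sigma<m$. In that range \eqref{small} gives $d(f)\le N_0+1+\sigma$, which never exceeds the bound in \cite{ES} and is smaller by $k$ in the side reversing case. As an illustration, let $n=6$, $l=3$, $N_0=8$, and let $f$ be side preserving with $N$ large. Then \cite{ES} applies only to $l'=3$. Theorem \ref{main} applies to every $l'$, and for $l'=3,4,5$ it gives the sharp bounds $9,16,23$.
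\end{remark}

\begin{remark}
The function $\Phi$ has the asymptotics in Theorem \ref{equal}(c) with $k+1$ in place of $2^k$. These two numbers are the degrees of the varieties containing $f_0(U)$ in our examples: a cone over a rational normal curve, and a complete intersection of $k$ quadrics. Hence for $k\ge2$ the equality of signatures forces additional rigidity. For $k\ge2$ and $\sigma\ge(k+1)m$ we determine $D^\pm(\sigma)$ only up to the stated error term.
\end{remark}

The idea of restricting a mapping to null planes comes from \cite{GLV}, and our use of orthogonality follows \cite{GN1}. For $k=0$, Theorem \ref{main}(a) is the kind of estimate obtained from Green's hyperplane restriction theorem in \cite{GLV} and \cite{GN2}. Our concern is $k\ge1$. There the null planes cut out curved submanifolds of $M$, and we replace Green's theorem by Proposition \ref{restrict} together with inequalities for sums of lattice sets.

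\section{Two Lemmas on Products of Functions}

From now on we assume $m\ge1$, except in Lemma \ref{monomial} and in the proof of Theorem \ref{equal}(a). Our order on $\N^m$ is translation invariant, and
\[
B:=I_a=\{0,e_1,2e_1,\dots,(k+1)e_1,e_2,\dots,e_m\},
\]
listed in increasing order. We use the main theorem of Gardner and Gronchi \cite{GG}, whose $B$-order is the order defined above. It states that if $C,C'\subseteq\mathbb Z^m$ are finite, $|C'|=m+k+1=a$, and $C'$ lies in no affine hyperplane, then
\begin{equation}\label{GG}
|C+C'|\ge|I_{|C|}+B| .
\end{equation}

We also need to know that $I_s+B$ is an initial segment. Let $\pi(\gamma)$ be the first element of $(\gamma-B)\cap\N^m$. Since $I_s+B=\pi^{-1}(I_s)$, it suffices to see that $\pi$ is nondecreasing. On $B$ we have $\pi=0$. Elsewhere $\pi$ lowers the weight by $k+1$, by reducing the last nonzero entry. Let $\gamma<\gamma'$ lie outside $B$, have equal weight, and first differ in entry $i$. Then $\gamma'$ has a nonzero entry after the $i$th. If $\gamma$ has one too, then $\pi$ leaves the first $i$ entries of both unchanged. If not, then $\pi(\gamma)$ is the first vector of its weight that begins with $\gamma_1,\dots,\gamma_{i-1}$. In both cases $\pi(\gamma)\le\pi(\gamma')$.

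Write $jB$ for the $j$-fold sum of $B$, and put
\[
\Gamma_j(r)=\{\gamma\in\N^m:\gamma+jB\subseteq I_r\}.
\]
If $e$ is the last element of $B$, then $\gamma\in\Gamma_j(r)$ exactly when $\gamma+je\in I_r$. So $\Gamma_j(r)$ is an initial segment, and its size is the number of $\gamma\in I_r$ with $h(\gamma)\ge j$. Therefore
\begin{equation}\label{Phi}
\Phi(r)=\sum_{j\ge0}\binom{j+b-1}{j}|\Gamma_j(r)| .
\end{equation}

Let $\cO$ be the ring of holomorphic germs at $0\in\C^m$. Let $V_0,W\subseteq\cO$ be finite dimensional subspaces, and assume that every $1$-jet at $0$ is attained by an element of $W$. A product of spaces means the span of the products of their elements. Define
\begin{equation}\label{Vj}
V_j=\{g\in\cO: gW^j\subseteq V_0\},\qquad\text{so that}\quad WV_{j+1}\subseteq V_j .
\end{equation}

We pass from spaces to lattice sets as in the theory of Newton--Okounkov bodies \cite{KK}. For $g\ne0$, let $\nu(g)$ be the least exponent in its Taylor series in the graded lexicographic order. For a finite dimensional space $S$, put $\nu(S)=\nu(S\setminus\{0\})$. Then $|\nu(S)|=\dim S$ and $\nu(SS')\supseteq\nu(S)+\nu(S')$. Also, $\nu(W)$ contains $0,e_1,\dots,e_m$.

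\begin{lemma}\label{exact}
If $\dim W=a$ and $\dim V_0\le r$, then $\dim V_j\le|\Gamma_j(r)|$ for all $j$.
\end{lemma}

\begin{proof}
Let $r_j=\dim V_j$. Since $\nu(V_{j+1})+\nu(W)\subseteq\nu(V_j)$, inequality \eqref{GG} gives $|I_{r_{j+1}}+B|\le r_j$. The set on the left is an initial segment, so $I_{r_{j+1}}+B\subseteq I_{r_j}$. By induction $I_{r_j}+jB\subseteq I_r$.
\end{proof}

\begin{lemma}\label{BM}
Let $\delta\ge1$ and $c,u\ge0$ be integers such that $\dim V_0\le\delta u^m/m!$, and $\dim W^j\ge\delta(j-c)^m/m!$ for all $j\ge c$. Put $J=u+c+m$. Then $V_j=0$ for $j>J$, and
\[
\sum_{j\ge0}\binom{j+b-1}{j}\dim V_j\le\delta\binom{J+n+1}{n+1}.
\]
\end{lemma}

\begin{proof}
For finite nonempty $C,C'\subseteq\mathbb Z^m$, the Brunn--Minkowski inequality applied to $C+[0,1]^m$ and $C'+[0,1]^m$ gives
\[
|C+C'+\{0,1\}^m|^{1/m}\ge|C|^{1/m}+|C'|^{1/m};
\]
compare \cite{GT}. If $j>c+m$ and $V_j\ne0$, then $\nu(V_0)$ contains $\nu(V_j)+\nu(W^{j-m})+\{0,1\}^m$. Hence
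\[
(\dim V_j)^{1/m}\le(\delta/m!)^{1/m}(J-j).
\]
The same holds for $j\le c+m$, because $\dim V_j\le\dim V_0$. So $V_j=0$ for $j>J$, and $\dim V_j\le\delta\binom{J-j+m}{m}$ for $j\le J$. Finally,
\begin{equation}\label{conv}
\sum_{j=0}^J\binom{j+b-1}{j}\binom{J-j+m}{m}=\binom{J+n+1}{n+1},
\end{equation}
since $m+b=n+1$.
\end{proof}

\section{Preliminaries}

By transversality, $\langle F_0,F_0\rangle$ is a real-analytic defining function for $M$. Its Levi form is $\langle dF_0(v),dF_0(v)\rangle$, restricted to the vectors $v$ with $\langle dF_0(v),F_0\rangle=0$. This form is nondegenerate, so $f_0$ is an immersion along $M$.

We work on a ball $\Omega$ centered on $M$. We take it so small that $f_0$ is an embedding on $\Omega$, that $M\cap\Omega$ is the zero set of $\langle F_0,F_0\rangle$, and that the polarized identity
\begin{equation}\label{polar}
\langle F(x),F(y)\rangle=A(x,\bar y)\langle F_0(x),F_0(y)\rangle
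\end{equation}
holds for $x,y\in\Omega$. Let $E,V\subseteq\cO(\Omega)$ be the spans of the components of $F_0$ and of $F$. By the identity theorem,
\[
\dim E=a+b,\qquad\dim V=d(f)+1 .
\]

For $p\in\Omega$, put $\hat T_p=\C F_0(p)+dF_0(T_p\Omega)$, a subspace of $\C^{a+b}$ of codimension $k$. Let $\Lambda$ be an $a$-dimensional subspace with $F_0(p)\in\Lambda$ and $\Lambda+\hat T_p=\C^{a+b}$. Then the germ $Y$ of $F_0^{-1}(\Lambda)$ at $p$ is a complex manifold of dimension $n+1-b=m$. We call $Y$ a \emph{section}. We call it a \emph{null section} if $\Lambda$ is null, that is, if the Hermitian form vanishes on $\Lambda$.

The null subspaces of dimension $a$ are the graphs of the $b\times a$ matrices $X$ with $X^*X=I$. They form a homogeneous manifold. Its tangent vectors at $X=\binom I0$ are the matrices with skew-Hermitian upper block, and these span all matrices over $\C$. So it is a generic real submanifold of the Grassmannian, and we have the following fact, which is also used in \cite{GLV}.
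\begin{quote}
$(*)$ A proper complex analytic subset of a connected open subset of the Grassmannian meets the manifold of maximal null subspaces in a nowhere dense set.
\end{quote}

\begin{lemma}\label{exist}
There is a null section through every $p\in M\cap\Omega$.
\end{lemma}

\begin{proof}
Let $\xi=F_0(p)$. The space $\xi^\perp/\C\xi$ has $l$ negative and $N_0-l\ge l$ positive squares. By transversality $\hat T_p\not\subseteq\xi^\perp$, so $T'=(\hat T_p\cap\xi^\perp)/\C\xi$ has codimension $k<l$ in $\xi^\perp/\C\xi$. By $(*)$, applied in this space, some $l$-dimensional null subspace is transversal to $T'$. Its preimage $\Lambda\subseteq\xi^\perp$ is null, and $\Lambda+\hat T_p$ strictly contains the hyperplane $\xi^\perp$.
\end{proof}

\begin{lemma}\label{null}
If $\Lambda$ is any null subspace, then the restriction of $V$ to the set $F_0^{-1}(\Lambda)$ has dimension at most $l'+1$. If $f$ is CR transversal and $Y$ is a null section, then $\dim V|_Y\le a+\sigma(f)$.
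\end{lemma}

\begin{proof}
The restriction of $V$ to a set has the same dimension as the span of the values of $F$ on that set. By \eqref{polar}, the values of $F$ on $F_0^{-1}(\Lambda)$ span a null subspace. This proves the first claim.

For the second, multiply the target form by the sign of $A$, so that $A>0$ on $M$. If this form has $a'$ negative and $b'$ positive squares, then in both cases of the definition
\begin{equation}\label{sigma}
\sigma(f)=\min(a'-a,\ b'-b).
\end{equation}
The span $L$ of $F(Y)$ is null, so $\dim L\le a'$.

Let $p$ be the base point of $Y$. The space $\Lambda^\perp/\Lambda$ is positive definite of dimension $b-a$, and $dF_0$ maps $T_p\Omega$ onto $\C^{a+b}/\Lambda$. So there is a subspace $S\subseteq T_p\Omega$ that $dF_0$ maps isomorphically onto a complement of $\Lambda$ in $\Lambda^\perp$. Differentiating \eqref{polar}, we find for $v\in S$ and $y\in Y$ that
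\[
\langle dF(v),F(y)\rangle=0,\qquad
\langle dF(v),dF(v)\rangle=A(p,\bar p)\langle dF_0(v),dF_0(v)\rangle .
\]
Thus $L+dF(S)$ is positive semidefinite and has dimension $\dim L+b-a$. This number is at most $b'$, and the claim follows from \eqref{sigma}.
\end{proof}

\section{Moving Sections and the Restriction Estimate}

In this section $V$ may be any finite dimensional subspace of $\cO(\Omega)$. Let $Y$ be the section at $p$ cut out by $\Lambda$. Choose linear coordinates $(z,w)\in\C^a\times\C^b$ with $\Lambda=\{w=0\}$, and write $F_0=(z,w)$. The functions $w_1,\dots,w_b$ extend to local coordinates $(x,w)$ centered at $p$, with $x\in\C^m$.

The subspaces near $\Lambda$ are $\Lambda_t=\{w=tz\}$, where $t$ is a small $b\times a$ matrix. By the implicit function theorem they cut out graphs $Y_t=\{w=\omega(x,t)\}$ over a fixed polydisc, with
\[
\omega(x,t)=t\,z(x,0)+O(|t|^2).
\]
Put $(R_tv)(x)=v(x,\omega(x,t))$. We say that $Y$ is \emph{regular for} $V$ if $\dim R_tV$ is constant near $t=0$.

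The dimension of $R_tV$ takes its maximum outside a proper analytic set of parameters $t$, and for such $t$ the section $Y_t$ is regular for $V$. By Lemma \ref{exist}, fact $(*)$ and Baire's theorem, there is a null section that is regular for each member of any given countable family of spaces.

Put $W=E|_Y$ and $V_0=V|_Y$, and define $V_j$ by \eqref{Vj}. The space $W$ is spanned by the components of $z(x,0)$. It attains every $1$-jet because $f_0$ is an immersion. The next proof differentiates a general section with respect to its parameters, a device familiar from the theory of generic initial ideals \cite{Gr}.

\begin{proposition}\label{restrict}
Let $Y$ be regular for $V$. If $v\in V$ has the form
\[
v=\sum_{|\beta|=j}v_\beta(x)w^\beta+O(|w|^{j+1}),
\]
then every $v_\beta$ belongs to $V_j$. Consequently
\begin{equation}\label{sum}
\dim V\le\sum_{j\ge0}\binom{j+b-1}{j}\dim V_j .
\end{equation}
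\end{proposition}

\begin{proof}
Choose $v^1,\dots,v^s\in V$ whose restrictions form a basis of $V_0$. By regularity, the functions $R_tv^i$ form a basis of $R_tV$ for small $t$. Write $R_tv=\sum_i c_i(t)R_tv^i$. We have
\[
R_tv=\sum_{|\beta|=j}v_\beta(x)\,\big(tz(x,0)\big)^\beta+O(|t|^{j+1}).
\]
Evaluating at $s$ suitable points $x$ and using Cramer's rule, we see that the $c_i$ are holomorphic and $O(|t|^j)$. Comparing the terms of degree $j$ in $t$ now gives
\[
\sum_{|\beta|=j}v_\beta(x)\,\big(tz(x,0)\big)^\beta\in V_0\qquad\text{for every matrix } t .
\]
Given $\lambda\in W$ and $\eta\in\C^b$, we can choose $t$ with $tz(x,0)=\lambda(x)\eta$. Then $\lambda^j\sum v_\beta\eta^\beta\in V_0$. Since $\eta$ is arbitrary, $\lambda^jv_\beta\in V_0$ for each $\beta$. The powers $\lambda^j$ span $W^j$, so $v_\beta\in V_j$. Filtering $V$ by the order of vanishing along $Y$ gives \eqref{sum}.
\end{proof}

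\begin{corollary}\label{span}
If $Y$ is regular for $E$, then $\dim W=a$.
\end{corollary}

\begin{proof}
Take $V=E$, so that $V_0=W$. If $gW\subseteq W$, then multiplication by $g$ has an eigenvector in $W$, so $g$ is constant. Thus $V_1=\C$. Since $\dim W\ge2$, it follows that $V_j=0$ for $j\ge2$. Now \eqref{sum} gives $a+b\le\dim W+b$. The inequality $\dim W\le a$ is clear.
\end{proof}

\section{Proof of Theorem \ref{main}}

All our examples come from the next lemma. It uses the standard correspondence between monomial mappings and the signs of the coefficients of a real polynomial; see \cite{LP} and \cite{GLV}.

Let $\cN\ni1$ and $\cP$ be sets of $a$ and $b$ monomials on $\C^{n+1}$. Suppose that the variables have been given nonnegative degrees such that every element of $\cP$ has larger degree than every element of $\cN$. Put
\[
\rho=\sum_{\mu\in\cP}|\mu|^2-\sum_{\mu\in\cN}|\mu|^2 .
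\]
Let $M$ be a bounded connected Levi-nondegenerate piece of $\{\rho=0\}$ on which $d\rho\ne0$. The mapping $f_0$ with components $\cN\cup\cP$ is then full and CR transversal to $Q_l^{N_0}$.

\begin{lemma}\label{monomial}
Let $\cA\ni1$ be a finite set of monomials with $|\cA\cN\setminus\cA\cP|\le a+\sigma$. Then there are both side preserving and side reversing mappings $f$ with $\sigma(f)=\sigma$ and
\[
d(f)+1=a+\sigma+|\cA\cP| .
\]
\end{lemma}

\begin{proof}
Let $A=\sum_{\mu\in\cA}\epsilon^{\deg\mu}|\mu|^2$. The coefficient of $|\mu|^2$ in $A\rho$ is
\[
\epsilon^{\deg\mu}\Big(\sum_{\lambda\in\cP,\ \mu/\lambda\in\cA}\epsilon^{-\deg\lambda}-\sum_{\lambda\in\cN,\ \mu/\lambda\in\cA}\epsilon^{-\deg\lambda}\Big).
\]
For small $\epsilon>0$ it is positive on $\cA\cP$, negative on $\cA\cN\setminus\cA\cP$, and zero otherwise. Add terms $|\psi|^2-|\psi|^2$, with distinct new monomials $\psi$, until there are $a+\sigma$ negative squares. Then append sufficiently many zero components to the positive ones. This writes $A\rho=\langle F,F\rangle$ for a side preserving mapping with $l'=l+\sigma$, $\sigma(f)=\sigma$, and the stated value of $d(f)$.

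Now replace $A$ by $A-K$ for a large constant $K$, so that the mapping becomes side reversing. The signs that change are exactly those on $\cN\subseteq\cA\cN\setminus\cA\cP$ and on $\cP\subseteq\cA\cP$. Hence $l'+1=b+\sigma$, which again means $\sigma(f)=\sigma$, and $d(f)$ is unchanged.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose a null section $Y$ that is regular for $E$ and $V$. By Corollary \ref{span}, $\dim W=a$. If $\dim V_0\le r$, then \eqref{sum}, Lemma \ref{exact} and \eqref{Phi} give $\dim V\le\Phi(r)$. By Lemma \ref{null} we may take $r=l'+1$, and in the transversal case we may take $r=a+\sigma$. This proves (a) and \eqref{bound}.

If $f$ is transversal, then $F(\Omega)$ is not contained in the null subspace spanned by $F(Y)$. So $\dim V>\dim V_0$, and by \eqref{sum} some $V_j$ with $j\ge1$ is nonzero. It follows that $a=\dim W\le\dim V_0\le a+\sigma$, so $\sigma\ge0$.

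The first $(k+1)m$ vectors after $B$ form the blocks
\[
(k+1+i)e_1,\ \ ie_1+e_2,\ \dots,\ ie_1+e_m\qquad(i=1,\dots,k+1).
\]
So for $\sigma<(k+1)m$, exactly $1+\lfloor\sigma/m\rfloor$ elements of $I_{a+\sigma}$ have $h=1$, and the others have $h=0$. This gives \eqref{small} and completes (b).

For (c), use variables $x\in\C^m$ of degree $0$ and $w\in\C^b$ of degree $1$. Take $\cN=\{x^\gamma:\gamma\in B\}$ and $\cP=\{w_1,\dots,w_b\}$. Then $\rho=|w|^2-1-|x|^2+O(|x|^4)$, so $\{\rho=0\}$ is smooth and Levi-nondegenerate near the point $x=0$, $w=(1,0,\dots,0)$. With $\Gamma_j=\Gamma_j(a+\sigma)$, let
\[
\cA=\{x^\gamma w^\beta:\gamma\in\Gamma_{|\beta|+1}\}.
\]
Then $1\in\cA$ and $\cA\cP=\{x^\gamma w^\beta:\beta\ne0,\ \gamma\in\Gamma_{|\beta|}\}$. Since $\Gamma_{j+1}+B\subseteq\Gamma_j$, we have $\cA\cN\setminus\cA\cP\subseteq\{x^\gamma:\gamma\in\Gamma_0\}$, a set of size $a+\sigma$. Lemma \ref{monomial} and \eqref{Phi} give $d(f)+1=\Phi(a+\sigma)$.
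\end{proof}

\begin{proof}[Proof of Corollary \ref{normal}]
Normalize the sign of the target form so that $A>0$ on $M$. Split the span of the values of $F$ into its radical and a nondegenerate complement $S$, and write $F=F'+\psi$ with $F'$ in $S$ and $\psi$ in the radical. Since $\langle F',F'\rangle=\langle F,F\rangle$ has nonzero differential along $M$, the component $F'$ defines a full transversal mapping $f'$ into the hyperquadric of $S$.

Let $S$ have $a'$ negative and $b'$ positive squares. By \eqref{sigma}, $\sigma'=\sigma(f')\le\sigma(f)<m$. By \eqref{sigma} and \eqref{small},
\[
a+b+2\sigma'\le a'+b'=d(f')+1\le a+b+\sigma' .
\]
Since $\sigma'\ge0$, we get $(a',b')=(a,b)$. When $M$ has signature $l>N_0-n$, any two full transversal mappings into $Q_l^{N_0}$ differ by an automorphism. This is Theorem 1.1 of \cite{BEH1}, supplemented by Theorem 1.6 of \cite{BH} when $M$ is locally equivalent to $Q^n_{n/2}$. Thus $F'=gTF_0$ with $g$ holomorphic and nonvanishing, and it remains to divide $F$ by $g$.
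\end{proof}

\section{Dimensions of the Image for Equal Signatures}

The upper bound in Theorem \ref{equal}(c) rests on the following estimate, which we prove in Section 7. It does not require $f$ to be transversal.

\begin{theorem}\label{asym}
Suppose that $M$ has signature $l>k$, and put $r=l'+1$. There is a constant $C$, depending only on $n$, such that
\[
d(f)\le\frac{2^k}{(n+1)!}\Big(\frac{m!\,r}{2^k}\Big)^{(n+1)/m}+Cr^{n/m}.
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{equal}]
By \eqref{sigma}, $l'+1=\min(a',b')\le\sigma+b$. So the upper bounds follow from Theorems \ref{main} and \ref{asym}.

For the lower bounds we apply Lemma \ref{monomial} with variables $x\in\C^l$ of degree $1$ and $y\in\C^{n+1-l}$ of degree $2$. We take
\[
\cN=\{1,x_1,\dots,x_l\},\qquad\cP=\{y_1,\dots,y_{n+1-l}\}\cup\cP',
\]
where $\cP'$ consists of $k$ monomials in $x$ of degree at least $2$. Then $\rho=|y|^2-1-|x|^2+O(|x|^4)$. So near the point $x=0$, $y=(1,0,\dots,0)$, the hypersurface $M$ is Levi-nondegenerate of signature $l$.

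First let $\cP'$ contain $x_1x_j$ for all $j\le\min(k,l)$, and let $\cA=\{1,x_1,\dots,x_1^s\}$. Then
\[
\cA\cN\setminus\cA\cP\subseteq\cN\cup\{x_1^ix_j:1\le i\le s,\ k<j\le l\}.
\]
If $k\ge l$, the right side is $\cN$. So $s$ may be arbitrarily large, which proves (a). If $k<l$, the right side has $a+sm$ elements and $|\cA\cP|=(s+1)b$. Taking $s=\lfloor\sigma/m\rfloor$ gives equality in \eqref{small}. This proves (b) for $\sigma<(k+1)m$.

Next let $k<l$ and $\cP'=\{x_1^2,\dots,x_k^2\}$, and denote the elements of $\cP$ by $w_1,\dots,w_b$. Every monomial is uniquely of the form $x^\gamma w^\beta$ with $\gamma\in G=\{0,1\}^k\times\N^m$. Let $G_0\supseteq G_1\supseteq\cdots$ be finite subsets of $G$, eventually empty, with $0\in G_1$. Suppose that for all $\gamma\in G_{j+1}$ and $i\le l$,
\[
\gamma+e_i\in G_j\ \text{ if }\gamma+e_i\in G,\qquad\gamma-e_i\in G_{j+1}\ \text{ otherwise}.
\]
Take $\cA=\{x^\gamma w^\beta:\gamma\in G_{|\beta|+1}\}$. Then $\cA\cP=\{x^\gamma w^\beta:\beta\neq0,\ \gamma\in G_{|\beta|}\}$. In the second alternative above, $x_i\cdot x^\gamma w^\beta=x_i^2\cdot x^{\gamma-e_i}w^\beta$ with $x_i^2\in\cP$. Hence $\cA\cN\setminus\cA\cP\subseteq\{x^\gamma:\gamma\in G_0\}$, and Lemma \ref{monomial} gives
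\begin{equation}\label{lower}
D^\pm(\sigma)+1\ge\sum_{j\ge0}\binom{j+b-1}{j}|G_j|\qquad\text{whenever }|G_0|\le a+\sigma .
\end{equation}

For $k=1$, the linear map $\gamma\mapsto(\gamma_1+2\gamma_2,\gamma_3,\dots,\gamma_l)$ is a bijection from $G$ to $\N^m$ that sends each $e_i$ into $B$. The preimages $G_j$ of the sets $\Gamma_j(a+\sigma)$ therefore meet our requirements, and the right side of \eqref{lower} is $\Phi(a+\sigma)$. For $k=0$ the identity map serves the same purpose. This completes (b).

For any $k<l$ and large $\sigma$, put $q=\lfloor(m!\,\sigma/2^k)^{1/m}\rfloor-m$ and $G_j=\{\gamma\in G:|\gamma|\le q-j\}$. Then
\[
|G_0|\le2^k\binom{q+m}{m}\le\sigma,\qquad|G_j|\ge2^k\binom{q-k-j+m}{m}\quad(j\le q-k).
\]
By \eqref{lower} and \eqref{conv}, $D^\pm(\sigma)+1\ge2^k\binom{q-k+n+1}{n+1}$. This is the lower bound in (c).
\end{proof}

\section{Proof of Theorem \ref{asym}}

Choose a null section $Y$ that is regular for $V$ and for all the powers $E^q$. By Lemma \ref{null}, $\dim V_0\le r$. Let $Z$ be the Zariski closure of $f_0(Y)$. It is an irreducible projective variety of dimension at least $m$, and its Hilbert function is $j\mapsto\dim W^j$.

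Suppose first that $\dim Z>m$ or $\deg Z\ge2^k$, and put $\delta=2^k$. We claim that for $j\ge\delta$,
\[
\dim W^j\ge\binom{j+m+1}{m+1}-\binom{j-\delta+m+1}{m+1}=\sum_{i=0}^{\delta-1}\binom{j-i+m}{m}\ge\frac{\delta(j-\delta)^m}{m!}.
\]
For $k=0$ this is clear. For $k\ge1$, a general linear projection maps $Z$ dominantly either to $\CP^{m+1}$ or to a hypersurface of degree $\deg Z\ge\delta$ in $\CP^{m+1}$, and the claim follows. Apply \eqref{sum} and Lemma \ref{BM} with $c=\delta$ and $u=\lceil(m!\,r/2^k)^{1/m}\rceil$. We obtain
\[
\dim V\le2^k\binom{u+2^k+m+n+1}{n+1},
\]
which proves the theorem in this case.

From now on assume that $\dim Z=m$ and $\delta:=\deg Z<2^k$. We shall show that $\dim V$ is then of smaller order of magnitude. The reason is that $M$ contains complex varieties of unexpectedly large dimension.

\begin{lemma}\label{excess}
For every $p\in M\cap\Omega$ there is a null subspace $\Lambda$ such that $F_0^{-1}(\Lambda)$ has dimension at least $m+1$ at $p$.
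\end{lemma}

\begin{proof}
The Hilbert polynomial of $Z$ provides an integer $c$ with
\[
\delta(j-c)^m/m!\le\dim W^j\le\delta(j+c)^m/m!\qquad(j\ge c).
\]
The restriction of $E^q$ to $Y$ is $W^q$. So \eqref{sum} and Lemma \ref{BM}, applied to $E^q$ with $u=q+c$, give
\begin{equation}\label{growth}
\dim E^q\le\frac{\delta\,q^{n+1}}{(n+1)!}+O(q^n)\qquad(q\to\infty).
\end{equation}

The Levi form of $M$ at $p$ is the form induced on the space $T'$ from the proof of Lemma \ref{exist}. Since $M$ has signature $l$, the space $T'$ contains a null subspace of dimension $l$. Its preimage is an $a$-dimensional null subspace $\Lambda$ with $F_0(p)\in\Lambda\subseteq\hat T_p$. Choose $b$ linear forms defining $\Lambda$, the first $k$ of which vanish on $\hat T_p$. Composing them with $F_0$ gives $w_1,\dots,w_b\in E$, and $w_1,\dots,w_k$ vanish to order at least two at $p$. After dividing $F_0$ by a component that does not vanish at $p$, we may assume that $E$ contains $1$ and a system of local coordinates centered at $p$.

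Suppose that $\{w=0\}$ has dimension only $m$ at $p$. For $m$ general linear combinations $x_1,\dots,x_m$ of these coordinates, the germ $(x,w):(\Omega,p)\to(\C^{n+1},0)$ is finite. Its multiplicity $\mu=\dim\cO_p/(x,w)$ is at least the product of the vanishing orders of its components \cite[Section 12.4]{Fu}. Thus $\mu\ge2^k$.

The ring $\cO_p$ is a free module over $\C\{x,w\}$, and any lifts $g_1,\dots,g_\mu$ of a basis of $\cO_p/(x,w)$ form a module basis. We may take the $g_i$ to be monomials in the local coordinates, so that they all lie in some $E^{q_0}$. The functions $g_ix^\alpha w^\beta$ with $|\alpha|+|\beta|\le q-q_0$ are then linearly independent elements of $E^q$. Hence
\[
\dim E^q\ge2^k\binom{q-q_0+n+1}{n+1},
\]
which contradicts \eqref{growth} because $\delta<2^k$.
\end{proof}

We return to Theorem \ref{asym}. In the rest of the proof, implied constants depend only on $n$. Let $s$ be the least nonnegative integer with $\binom{s+m+1}{m+1}>r$, so that $s=O(r^{1/(m+1)})$. We first show that $V$ satisfies a differential equation of order at most $s$.

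Fix $p\in M\cap\Omega$, and let $S$ be the reduced germ of the variety in Lemma \ref{excess}. By Lemma \ref{null}, $\dim V|_S\le r$. On the other hand, Noether normalization of the associated graded ring of $\cO_{S,p}$ gives
\[
\dim\cO_{S,p}/\mathfrak m^{s+1}\ge\binom{s+m+1}{m+1}>r .
\]
So $V$ does not attain all $s$-jets at $p$.

For a basis $(v^i)$ of $V$, consider the matrix $(\partial^\alpha v^i)$ with rows indexed by $|\alpha|\le s$. Its rows are linearly dependent at every point of $M\cap\Omega$. Its minors are holomorphic, so the rows are dependent at every point of $\Omega$, and hence dependent over the ring $\cO(\Omega)$. Thus there is a nonzero holomorphic linear differential operator $P$, of some order $s'\le s$, with $Pv=0$ for all $v\in V$.

We next move the section so that it is not characteristic for $P$. Let $p$ now denote the base point of $Y$, and let $\Lambda$ be the subspace defining $Y$. Take $p'$ near $p$ and an $m$-plane $H\subseteq T_{p'}\Omega$ near $T_pY$. The space $\C F_0(p')+dF_0(H)$ is close to a subspace of $\Lambda$, so it lies in some $\Lambda_t$ with $t$ small. Then $p'\in Y_t$ and $T_{p'}Y_t=H$. It follows that the conormal bundles of the $Y_t$ cover an open subset of $T^*\Omega$. Therefore the principal symbol of $P$ vanishes identically on the conormal bundle of $Y_t$ only for $t$ in a proper analytic set. By $(*)$, we may replace $Y$ by a null section that avoids this set and is regular for $V$.

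In the coordinates $(x,w)$ of Section 4 for the new section, write $P=\sum c_{\alpha\beta}\partial_x^\alpha\partial_w^\beta$. By our choice,
\[
P_0=\sum_{|\beta|=s'}c_{0\beta}(x,0)\,\partial_w^\beta\ne0 .
\]
Let $\beta_0$ be the lexicographically smallest index that occurs in $P_0$. Suppose that $v\in V$ vanishes to order exactly $j$ along $Y$, with leading part $v^{(j)}=\sum_{|\beta|=j}v_\beta w^\beta$. We claim that $v_\beta\ne0$ for some $\beta\notin\beta_0+\N^b$.

Let $\beta_1$ be the lexicographically largest index with $v_{\beta_1}\ne0$, and suppose that $\beta_1\in\beta_0+\N^b$. The terms of degree $j-s'$ in $w$ in the equation $Pv=0$ give $P_0v^{(j)}=0$. But the coefficient of $w^{\beta_1-\beta_0}$ in $P_0v^{(j)}$ is a positive multiple of $c_{0\beta_0}(x,0)v_{\beta_1}(x)$, which is not identically zero. This proves the claim.

The number of indices $\beta\notin\beta_0+\N^b$ with $|\beta|=j$ is at most $s(j+1)^{b-2}$. By the claim and Proposition \ref{restrict},
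\[
\dim V\le s\sum_{j\ge0}(j+1)^{b-2}\dim V_j .
\]
Here $\dim V_j\le\dim V_0\le r$. Since $\dim W^j\ge\binom{j+m}{m}$, Lemma \ref{BM} applies with $\delta=1$ and $c=0$, and shows that $V_j=0$ beyond an index of size $O(r^{1/m})$. As $m+b-1=n$, we conclude that
\[
\dim V=O\big(s\,r^{1+(b-1)/m}\big)=O\big(r^{\,n/m+1/(m+1)}\big).
\]
This exponent is smaller than $(n+1)/m$. So $\dim V$ lies below the main term in Theorem \ref{asym} once $r$ exceeds a number depending only on $n$. The remaining values of $r$ are covered by enlarging $C$. \qed

\end{document}
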